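# Session Types that are Sound and Complete for Lock-freedom, Races Included

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek, Höfner and Horne gave a session type system that is complete for lock-freedom under justness, but sound only for race-free networks. For the same calculus, we give a type system that is sound and complete on all networks. It checks each thread separately against a global type. By varying its side conditions we obtain exact characterisations of all four notions of lock-freedom in their hierarchy, including the one based on strong fairness of transitions, for which they left completeness open. Races require richer global types, and we show that this is unavoidable for types that describe only actual behaviour. For race-free networks the original types suffice. Type checking is fixed-parameter tractable in the number of participants, and coNP-complete in general.

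## I. Introduction

A type system should accept only good programs, and as many of them as possible. For *lock-freedom*, the property that no participant waits forever, the meaning of "good" depends on a fairness assumption [15]. How well types can capture it has so far also depended on whether participants compete.

Picture a seller who serves two buyers once per round, in whichever order their requests arrive. The buyers race in every round, yet nobody starves. A conventional global type fixes one of the two orders and says nothing about the other. It therefore fits this seller, but also one who shuts the shop whenever the second buyer is faster.

Van Glabbeek, Höfner and Horne [1] arranged four notions of lock-freedom in a strict hierarchy

L(P) ⇒ L(J) ⇒ L(SC) ⇒ L(ST).

These assume, respectively, progress, justness, strong fairness of components and strong fairness of transitions. Their main theorem gives a global type to every network satisfying L(J). The converse holds for race-free networks, but a typed network with races may deadlock. Their system is incomplete for L(SC), and they leave a complete system for L(ST) as future work. Recently, Pischke and Yoshida [2] obtained soundness and completeness for one notion of liveness, in a calculus whose inputs name a single sender and hence cannot race. This leaves the following question.

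> Can a type system that checks one thread at a time accept exactly the lock-free networks, races included, for each of these fairness assumptions?

We show that it can. Our contributions are as follows.

1. We define judgements N ⊢_F G and prove our main result: **for every network N and every F ∈ {P, J, SC, ST}, N satisfies L(F) if and only if N ⊢_F G for some global type G** (Theorems 1 and 2).
2. We prove that, under L(J), a group of participants that can cycle on its own never communicates with the others again (Lemma 2). As a result, ordinary guardedness of types captures justness even with races.
3. We show that the global types of [1] suffice for race-free networks, for all four notions (Theorem 3). They cannot suffice for all networks if types are to describe actual behaviour (Proposition 1).
4. We show that type checking takes time 2ⁿ times a polynomial, for n participants, and is coNP-complete. The lower bound applies to every sound system that extends the race-free part of [1] (Theorem 4).

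*Structure of the paper.* Section II recalls the calculus. Section III presents the type system and its completeness. Section IV treats soundness, race-free networks and complexity. Section V discusses related work and the origin of the techniques. The longer proofs are in the appendices.

## II. The setting: a session calculus, its runs and four notions of lock-freedom

### A. Threads, networks and fairness

We use the calculus of [1] with its default semantics. Threads are given by

T ::= end | ⊕_{i∈I} q_i!λ_i; T_i | Σ_{i∈I} p_i?λ_i; T_i | X | μX.T.

Index sets are finite, and non-empty for ⊕. The forms μX.X and μX.μY.T are excluded. The prefixes in a choice need not be distinct, and we omit trailing occurrences of end.

A *network* N = p₁⟦T₁⟧ ∥ … ∥ pₙ⟦Tₙ⟧ places closed threads at n distinct *locations*. A *thread state* is a closed thread or a *committed* output ⌜q!λ⌝;T. A *state* M assigns a thread state M(r) to each location r. There are three kinds of transition.

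- A location unfolds μX.T to T{μX.T/X}.
- A location resolves ⊕_{i∈I} q_i!λ_i;T_i to some ⌜q_k!λ_k⌝;T_k.
- A location p in state ⌜q!λ⌝;T communicates with a location q whose external choice has a branch p?λ;U. They continue as T and U.

Only finitely many states are reachable from a network. The network is *race-free* if none of them enables two communications with the same receiver that differ in sender or in target state.

A *path* is a maximal sequence of transitions. Every path is P-fair. A path is J-fair, or *just*, if each transition enabled in one of its states shares a location with a transition taken from that state onwards. It is SC-fair if each location that is enabled in every suffix moves infinitely often. It is ST-fair if each transition that is enabled in every suffix is taken infinitely often. We write N ⊨ L(F) if, on every F-fair path from N, each location reaches end or moves infinitely often.

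We use two results of [1]. One is the chain of implications in the introduction. The other identifies L(ST) with Padovani's lock-freedom [17]: N ⊨ L(ST) iff, for every reachable M and every r with M(r) ≠ end, some sequence of transitions from M involves r.

### B. Runs

It is convenient to absorb unfoldings into the other transitions. Let T↓ be the result of unfolding T until it is not a recursion. We say that T is *terminated* if T↓ = end, and *choosing* if T↓ is an internal choice. It *accepts* p?λ if T↓ is an external choice with a branch p?λ;U.

An *action* is an *offer* p!q.λ, which involves only p, or a *delivery* p→q:λ with p ≠ q, which involves p and q. A thread state T at location r has

- an (r!q.λ)-step to ⌜q!λ⌝;U, if T↓ is an internal choice with a branch q!λ;U;
- an (r→q:λ)-step to U, if T = ⌜q!λ⌝;U;
- a (p→r:λ)-step to U, if T↓ is an external choice with a branch p?λ;U.

In a *step* M –α→ M′, each location involved in α makes an α-step, and the others are unchanged. A *run* is a finite or infinite sequence of steps. From now on, "reachable" means reachable by a run unless stated otherwise.

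The *history* of r in a run consists of its initial thread state and its thread state after each step involving it. The location is *idle* if its history is finite. It is *starved* if, moreover, its last state is not terminated.

Adjacent steps involving disjoint sets of locations can be swapped. We write u ≃ v if the finite runs u and v differ by such swaps. Swaps preserve histories, and the order of any two steps that share a location.

**Definition 1.** A run is *just* if

- (J1) no idle location ends in a choosing state, and
- (J2) whenever an idle location p ends in ⌜q!λ⌝;T, the history of q does not end in a state accepting p?λ.

It is *SC-fair* if, in addition, in the situation of (J2) only finitely many entries of the history of q accept p?λ.

**Lemma 1.** Let N be a network.

- (a) N ⊨ L(J) iff no just run from N starves a location.
- (b) N ⊨ L(SC) iff no SC-fair run from N starves a location.
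- (c) N ⊨ L(P) iff no maximal run from N starves a location, and no infinite run from N contains a terminated thread state other than end.
- (d) N ⊨ L(ST) iff, for each reachable M and each location r unterminated in M, some run from M involves r.

The proof is in Appendix A. The second condition in (c) is needed because, without fairness, the thread μX.end may never be unfolded.

## III. Session types with races, and completeness

### A. Global types and intruders

As in [7, 3], our global types separate the decision to send a message from its reception.

**Definition 2.** A *global type* is a finite rooted graph whose edges are labelled by actions and whose nodes are reachable from the root. Each node is one of the following:

- an *end node*, with no outgoing edges;
- an *offer node* of a location p, with one or more outgoing edges, all labelled by offers of p;
- a *delivery node*, with one or more outgoing edges, all labelled by deliveries.

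We identify a type with its root, and write types using end, α₁;G₁ ⊞ … ⊞ α_k;G_k and μ. A node H *lists* the labels of its outgoing edges, and K(H) is the set of locations they involve. Paths in the graph are called *walks*, and non-empty closed walks are called *loops*. The set pt(H) of *participants* consists of the locations involved in walks from H.

The global types of [1] have choices ⊞_{i∈I} p→q_i:λ_i;G_i with a single sender p. We embed them by expanding each communication p→q:λ to p!q.λ; p→q:λ, and call the resulting types *plain*.

A type need not list all interleavings of a network. It must, however, list any message that could overtake a listed one and be accepted. The candidates can be read off from the type alone.

**Definition 3.** Let K be a set of locations. In a sequence of actions, an occurrence is *influenced by K* if it involves a member of K, or shares a location with an earlier influenced occurrence.

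A delivery s→q:ν is an *intruder* at H if q ∈ K(H), s ∉ K(H), and some walk from H is labelled w·(s→q:ν), where no action of w involving s is influenced by K(H).

### B. Well-typed networks

**Definition 4.** A *typing* for G is a family of relations ⊢_r, one for each location, between thread states and nodes of G. Whenever T ⊢_r H, the following must hold.

- **(End)** T is terminated iff r ∉ pt(H).
- **(Merge)** If H –α→ H′ and α does not involve r, then T ⊢_r H′.
- **(Offer)** If H is an offer node of r, then T is choosing, and for each α-step from T to T′ there is an edge H –α→ H′ with T′ ⊢_r H′.
- **(Send)** If H –α→ H′ with α = r→q:λ, then T = ⌜q!λ⌝;T′ with T′ ⊢_r H′.
- **(Receive)** If H lists α = p→r:λ, then T accepts p?λ, and for each α-step from T to T′ there is an edge H –α→ H′ with T′ ⊢_r H′.
- **(Refuse)** If s→r:ν is an intruder at H, then T does not accept s?ν.

Two further rules are imposed only where stated.

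- **(Exact)** If H –α→ H′ and α involves r, then T has an α-step to some T′ with T′ ⊢_r H′.
- **(Stop)** If T is terminated and there is an infinite walk from H, then T = end.

Each rule mentions only one thread, so the relations ⊢_r can be computed independently. The first five rules do the work of the projection and type judgement of [1], including its general merge. Rule (Exact) forbids a thread to omit branches of the type, a restriction suggested for L(ST) in a footnote of [1].

### C. Guardedness

All nodes on a loop have the same participants. A loop is *full* if it involves all of them. It *neglects* p if it does not involve p, although one of its nodes lists a delivery with sender p.

**Definition 5.** A global type is

- *guarded* if every loop is full;
- *fairly guarded* if every loop is full or neglects some location;
- *cohesive* if, for every node H, there is a bound on the number of actions in a walk from H that are not influenced by K(H).

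Guardedness is the graph counterpart of the guarded projections of [1] and the balanced types of [2].

**Definition 6.** We write N ⊢_F G if all participants of G are locations of N, the type G meets the condition in the table, and some typing obeying the extra rule in the table has N(r) ⊢_r G for every location r.

| F | Condition on G | Extra rule |
|---|---|---|
| ST | none | (Exact) |
| SC | fairly guarded | none |
| J | guarded | none |
| P | guarded and cohesive | (Stop) |

**Example 1.** In the scenario of the introduction, the buyers p and q both run μX.s!a;X, and the seller s runs μY.(p?a;q?a;Y + q?a;p?a;Y). This network and the following type appear, for asynchronous communication, in [3].

G = μX. p!s.a; q!s.a; (p→s:a; q→s:a; X ⊞ q→s:a; p→s:a; X)

The type is guarded. After p has been served, its next request is an intruder, and the seller indeed refuses it. The same holds for q, and we have N ⊢_J G.

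For k independent copies of this network, chain the k bodies into a single loop. This gives a guarded type with 5k nodes, although the network has exponentially many states.

**Example 2.** The network p⟦s!a⟧ ∥ q⟦s!a⟧ ∥ s⟦p?a;q?a + q?a⟧ can deadlock. In [1] it has the type p→s:a; q→s:a. Here that type is rejected: q→s:a is an intruder at the first delivery node, and the seller accepts it.

**Example 3.** Replace the seller of Example 1 by μY.(p?a;Y + q?a;Y). The resulting network satisfies L(SC) but not L(J). We have N ⊢_SC G for

G = p!s.a; q!s.a; μX.(p→s:a; p!s.a; X ⊞ q→s:a; q!s.a; X).

A loop that serves only one buyer is not full, but it neglects the other buyer.

### D. Completeness

**Theorem 1.** For every network N and F ∈ {P, J, SC, ST}, if N ⊨ L(F) then N ⊢_F G for some G.

The main obstacle is guardedness for J. Suppose a group of locations can cycle any number of times before entering a race elsewhere. A type that postpones the race until all competitors have arrived then contains a loop that is not full. The next lemma shows that L(J) excludes this situation.

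**Lemma 2 (Separation).** Let N ⊨ L(J), let M be reachable, and let σ be a non-empty finite run from M to M. Let A be the set of locations involved in σ, and B its complement. Then no run from M contains a delivery between A and B.

*Proof.* Call a run *just on S* if it involves only locations in S and satisfies (J1) and (J2) for locations in S. Every finite run involving only S extends to such a run: visit the members of S cyclically, and let each take a step within S whenever it can.

A run from M involving only A and one involving only B can be interleaved, preserving the histories on each side. If ρ is just on B, its interleaving with σσσ… is just, since no member of A is idle. Lemma 1(a) therefore gives:

(∗) No run from M that is just on B starves a member of B.

Suppose that some run from M has a delivery between A and B, and let p→q:λ be the first. The preceding steps split into runs u_A and u_B from M, involving only A and only B respectively.

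If p ∈ B, extend u_B to a run that is just on B. There p stays committed to q ∉ B forever, contradicting (∗).

If p ∈ A, extend u_A to a run that is just on A. This run starves p. Interleave it with any run from M that is just on B. By (∗), every idle member of B ends terminated, so the interleaving is just. This contradicts Lemma 1(a). ∎

We now describe the synthesis, which works for all four notions at once. Link two locations if some run from M contains a delivery between them. The connected components of this relation are the *clusters* of M. In these terms, Lemma 2 says that A is a union of clusters.

Number the locations modulo n. For N ⊨ L(ST), the type G_N has nodes (M,i), where M is a state and i a location. Its root is (N,0). The edges of (M,i) are given by the first clause that applies.

1. If some location is choosing in M, let p be the least one. For each step M –α→ M′ that is an offer of p, add an α-edge to (M′,i).
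2. If some location is unterminated, *select* the first such location r in the order i, i+1, …. Let D be its cluster. For each step M –α→ M′ involving only members of D, add an α-edge to (M′,r+1).
3. Otherwise, (M,i) is an end node.

Thus G_N has at most n nodes per reachable state. Appendix B proves that N ⊨ L(F) implies N ⊢_F G_N.

## IV. Soundness without race-freedom

**Theorem 2.** For every network N and F ∈ {P, J, SC, ST}, if N ⊢_F G then N ⊨ L(F).

The proof, in Appendix C, rests on a form of session fidelity: every finite run of a typed network can be extended and reordered into a walk of its type. There is an apparent circularity. Fidelity needs all overtaking messages to be intruders, and they are visible in the type only because of fidelity. An induction on the length of the run resolves this, since an overtaking message is offered during a strictly shorter run.

**Corollary 1.** For every network N and F ∈ {P, J, SC, ST}, N ⊨ L(F) iff N ⊢_F G for some G.

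The richer syntax is needed only for races.

**Theorem 3.** Let N be race-free and F ∈ {P, J, SC, ST}. Then N ⊨ L(F) iff N ⊢_F G for some plain G.

The proof is in Appendix D. For J and SC, this parallels the race-free characterisation in [1]. For ST, it answers the completeness question of [1] on race-free networks without changing the syntax of types.

With races, no choice of thread-by-thread rules makes plain types adequate. Call G *faithful* to N if every walk from its root is labelled by the actions of a run from N. The type G_N is faithful. Also, Definition 6 is invariant under bisimilarity of types. For the conditions on loops, this is because some power of each loop is matched by a loop of any bisimilar type.

**Proposition 1.** Let Φ_r(T,G) be arbitrary predicates on threads T and plain types G, invariant under bisimilarity of G. Say that N *passes* G if Φ_r(N(r),G) holds for every location r. Then the following cannot both hold.

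- (a) Every network that passes some type satisfies L(ST).
- (b) Every network satisfying L(P) passes some type that is faithful to it.

*Proof.* Take distinct labels x₁,…,x_k,y₁,…,y_k. For 1 ≤ i,j ≤ k, let N_ij be

p⟦s!a⟧ ∥ q⟦s!a⟧ ∥ s⟦p?a;q?a;t!x_i + q?a;p?a;t!y_j⟧ ∥ t⟦s?x_i + s?y_j⟧.

These k² networks satisfy L(P). A plain type faithful to N_ij has depth at most six. Unless it is end, it begins with the communication of p and does not mention y_j, or begins with that of q and does not mention x_i. So all such types together fall into at most ck bisimilarity classes, for a constant c.

Take k > c. By (b), two different networks N_ij and N_i′j′ pass the same type. That type is then also passed by the network that takes s from the first and the other threads from the second. Since i ≠ i′ or j ≠ j′, in this network s can commit to a label that t never accepts. This contradicts (a). ∎

Finally, we determine the cost of type checking. Threads and types are given as graphs, so that subterms may be shared.

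**Theorem 4.** For each F, the judgement N ⊢_F G is decidable in time 2ⁿ·poly(|N|+|G|), and is coNP-complete. Moreover, a relation between networks and types is coNP-hard whenever it implies L(ST) and contains all pairs (N,G) such that N is race-free and guardedly well-typed by G in the sense of [1].

The proof is in Appendix E. For comparison, checking liveness without being given a global type is PSPACE-complete even for sessions without races [11].

## V. Related and future work

*a) Completeness results.* The closest results are those of [1] and [2]. Both synthesise a type by fair scheduling, as we do, and the ready locations of Appendix D come from [1]. Both characterise a liveness property exactly only in the absence of races. Pischke and Yoshida also treat payloads and principal types, which we do not. The approach of Scalas and Yoshida [16] handles several liveness properties, but by model checking the composition of the local types.

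*b) Types for races.* Jongmans and Yoshida [8] admit races subject to well-formedness conditions. Castellani, Dezani-Ciancaglini and Giannini [3] give a sound system for asynchronous input races. Our syntax is a synchronous variant of theirs, in which a choice may also have several receivers. Rule (Refuse) plays the role of their inactivity predicate, and intruders adapt the available messages of Majumdar et al. [4].

Barbanera and Dezani-Ciancaglini [5] guarantee lock-freedom for mixed choice by listing the communications of one module at a time. Their modules resemble our clusters. The rules of [3] and [5] inspect the whole session. Checking single threads directly against the transitions of a global type is the approach of Castro-Perez, Ferreira and Jongmans [6]. Li and Stutz [9] decide, for large classes of synchronous protocols, whether a given protocol can be realised. To our knowledge, none of these works characterises the lock-free networks with races by thread-by-thread typing.

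*c) Proof techniques.* Lemma 6(b) adapts the standard argument for stubborn and persistent sets [12, 13]. Here persistence is not assumed, but derived from the local rules. The test for fair guardedness is the component refinement of Emerson and Lei [14]. Our lower bound is similar in spirit to the coNP-hardness of asynchronous implementability [10].

*d) Further fairness assumptions.* Appendix B of [1] states, with a proof sketch, that strong fairness of instructions also yields L(ST). Instructions are occurrences of prefixes and binders in the network. We do not use this statement, and the following network is a counterexample to it.

p⟦μX.(q!a;X ⊕ q!b;X)⟧ ∥ q⟦μY.(p?b;Y + p?a;(p?b;Y + p?a;r!c;Y))⟧ ∥ r⟦μZ.q?c;Z⟧

It satisfies L(ST), since p can always go on to send a twice. Now let r unfold once and let p alternate a and b. The outer p?b, the inner p?a and both occurrences of c are never enabled, and every instruction that is enabled infinitely often is taken infinitely often. Yet r starves. Our results do not cover the notion of lock-freedom arising from this assumption. Nor do they cover delegation or asynchrony.

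## VI. Conclusion

Each of L(P), L(J), L(SC) and L(ST) coincides with typability on all networks of the calculus. Races are handled by listing competing deliveries in the global type and requiring each thread to refuse intruders. Justness requires nothing beyond guardedness, because a network satisfying L(J) separates permanently as soon as one part of it can cycle alone.

## Appendix

### A. Runs and paths

*Proof of Lemma 1.* Deleting the unfoldings from a path gives a maximal run. Conversely, a run gives a sequence of transitions by inserting unfoldings, either *eagerly* (as early as possible) or *lazily* (only when needed). A location can make only finitely many consecutive unfoldings. So these translations preserve which locations are idle, and a non-idle location passes through T↓ for each T in its history.

(a) A path is just iff the final states of its idle locations enable no transition among themselves. This says that none of these states is a recursion, and that the corresponding run is just. Conversely, a just run, unfolded eagerly, is a just path. In both cases an idle location reaches end on the path iff it is not starved in the run.

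(b) A path is SC-fair iff no idle location is enabled in every suffix. Such a path is just. Suppose that, on a just path, an idle location r is enabled in every suffix. After its last move, r can be enabled only for a communication. It cannot be the receiver, for the sender would stay committed to r forever, contradicting justness. So r ends in some ⌜q!λ⌝;T, where q is not idle and accepts r?λ infinitely often. Conversely, in this situation r is enabled in every suffix. Hence the translations in (a) preserve SC-fairness.

(c) Assume the two conditions, and take a path. Its idle locations end in terminated states. These equal end, by maximality if the path is finite, and by the second condition otherwise. Conversely, a maximal starving run, unfolded eagerly, is a path violating L(P). So is an infinite run containing a terminated state other than end, unfolded lazily.

(d) We use the characterisation of L(ST) quoted in Section II. For "only if", unfold M fully and take a sequence of transitions involving r. The first transition of r is not an unfolding, so deleting unfoldings gives the required run.

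For "if", let M be reachable by transitions, with M(r) ≠ end. If M(r) is a recursion, then r can move at once. Otherwise, M arises by unfoldings from a state that is reachable by a run and in which r is unterminated. A run from that state involving r can be replayed from M. ∎

We also record two facts about influence. Runs are finite here, and a run *avoids* K if it involves no member of K.

**(I1)** If u avoids K and w ≃ uv, then no step of w that comes from u is influenced by K.

Indeed, the first such step would share a location with an earlier influenced step, which would come from v. But swaps preserve the order of steps that share a location.

**(I2)** The steps of a run from M that are not influenced by K form a run from M that avoids K.

Indeed, each of them shares no location with any earlier influenced step, so they can all be swapped to the front.

### B. Proof of completeness

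A *schedule* is a global type whose nodes g carry states M_g such that the following hold.

- (S1) Each edge g –α→ g′ is a step M_g –α→ M_g′. Conversely, each step of M_g arises from such an edge if its action is listed at g, or if it is an offer of p and g is an offer node of p.
- (S2) If g is a delivery node, no run from M_g avoiding K(g) ends in a state that enables a delivery from outside K(g) to a member of K(g).
- (S3) Every location unterminated in M_g belongs to pt(g).

**Lemma 3.** For a schedule, the relations ⊢_r = {(M_g(r), g) | g a node} form a typing that obeys (Exact). If the root carries N and N ⊨ L(P), then the typing obeys (Stop) and the schedule is cohesive.

*Proof.* By (S1), walks give runs, so participants are unterminated. With (S3), this yields (End). Rules (Merge), (Offer), (Send) and (Exact) follow directly from (S1). So does (Receive), because the sender of a listed delivery is committed to it, and thus every matching step of the receiver is part of a step of M_g.

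Rule (Refuse) is vacuous at end nodes, and at offer nodes because a choosing state accepts nothing. Let g be a delivery node with an intruder s→q:ν, witnessed by w. By (I2), the uninfluenced steps of w form a run from M_g that avoids K(g). This run contains all steps of s in w, so it ends with s committed to q!ν. It leaves q unchanged. By (S2), M_g(q) does not accept s?ν.

Now let N ⊨ L(P). Rule (Stop) follows from Lemma 1(c). If cohesion failed at g, then (I2) would give arbitrarily long runs from M_g avoiding K(g). As there are finitely many states, there would be an infinite one. It would starve the members of the non-empty set K(g), contradicting Lemma 1(c). ∎

*Proof of Theorem 1.* In all four cases N ⊨ L(ST). For a node g = (M,i) of G_N, put M_g = M. We proceed by five claims.

*Claim 1.* Let g fall under clause 2, with cluster D. In any run from M_g involving D, the first step involving D is a delivery listed at g.

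*Proof.* By the definition of clusters, that step involves only members of D. None of them has moved before it, so it can be taken from M_g. It is not an offer, since no location is choosing in M_g. □

By Lemma 1(d), some run from M_g involves the selected location. So g has an edge, and G_N is a global type. It satisfies (S1) by construction.

For (S2), suppose that u avoids K(g) and is followed by a delivery δ from outside K(g) into K(g). Since K(g) ⊆ D, Claim 1 gives a step of uδ that involves only members of K(g). There is no such step.

*Claim 2.* A walk has at most n consecutive offers. On an infinite walk, each location that stays unterminated is selected infinitely often.

*Proof.* Each offer reduces the number of choosing locations. The cyclic distance from i to an unterminated location decreases whenever another location is selected. □

*Claim 3.* G_N satisfies (S3).

*Proof.* By Lemma 1(d), it suffices to show that r ∈ pt(g) whenever a finite run u from M_g involves r. We use induction on the length of u. Let α be its first action.

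Walk from g along arbitrary edges for as long as u avoids K(g′), where g′ is the current node. These edges involve no location of u, so u can still be performed and α stays enabled. In particular, no end node is reached.

The walk stops, by Claim 2. If α is an offer, its location stays choosing, so only offer nodes are met, and this cannot go on forever. If α is a delivery, an infinite walk would select its sender, and α would be listed there.

Let g′ be the node where the walk stops. If it is an offer node of p, take the first step of u involving p. If it is a delivery node, take the first step of u involving its cluster. This step can be swapped to the front, and by (S1) and Claim 1 it is then an edge from g′ to some g″. If it involves r, we are done. Otherwise, apply the induction hypothesis at g″ to the rest of u. □

*Claim 4.* If N ⊨ L(SC), then G_N is fairly guarded.

*Proof.* Let C be a loop that neglects no location. Consider a run that leads from N to C and then repeats C forever. We show that it is SC-fair.

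By Claim 2, C has a delivery node. No location is choosing there, so (J1) holds.

Suppose that an idle location p ends in ⌜q!λ⌝;T, and that q accepts p?λ at some node of C. Follow C from there to the first delivery node at which q is about to move or p is selected. It exists by Claim 2. There p→q:λ is still enabled, so p and q lie in the same cluster, and this is the selected cluster. Hence p→q:λ is listed and C neglects p, a contradiction.

By Lemma 1(b), every location not involved in C is terminated, and so is not a participant. Thus C is full. □

*Claim 5.* If N ⊨ L(J), then G_N is guarded.

*Proof.* Let C be a loop, A the set of locations it involves, and r a participant of its nodes. By Claim 2, r is selected at some node g of C. The edge of C leaving g involves the cluster of r in M_g, so A meets this cluster. By Lemma 2, A is a union of clusters of M_g. Hence r ∈ A. □

So G_N is a schedule, and Lemma 3 with Claims 4 and 5 gives N ⊢_F G_N. For F = P, we use that L(P) implies L(J). ∎

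### C. Proof of soundness

Fix a type G whose participants are locations, and any typing for it. Assume that the typing obeys (Exact) or that G is fairly guarded. This covers all four cases of Definition 6.

A *typed pair* (M,H) is one with M(r) ⊢_r H for all r. A *typed step* from one typed pair (M,H) to another (M′,H′) consists of a step M –α→ M′ and an edge H –α→ H′. A *typed walk* is a sequence of typed steps. We also regard it as a run.

**Lemma 4.** Let (M,H) be a typed pair.

- (a) If H is an offer node of p, then p is choosing in M, and every offer step of p extends to a typed step.
- (b) Every delivery listed at H is enabled in M, and every step of M with that action extends to a typed step.
- (c) Under (Exact), every edge leaving H extends to a typed step.

*Proof.* Rule (Merge) handles the locations that are not involved. Part (a) is then (Offer). In (b), (Receive) supplies an edge that suits the receiver, and by (Send) every edge with that label suits the sender. For (c), apply (Exact) to each location involved. ∎

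**Lemma 5.** If (M,H) is a typed pair and r is unterminated in M, then some typed walk from (M,H) involves r.

*Proof.* By (End), r ∈ pt(H). Under (Exact), the result follows from Lemma 4(c).

Otherwise G is fairly guarded. Suppose that no typed walk from (M,H) involves r. By (End), r is a participant at every typed pair reachable from (M,H). So none of them has an end node, and each has a typed step by Lemma 4.

These pairs form a finite graph. Take a strongly connected component that no typed step leaves, and a closed walk through all its steps. This gives a loop of G that omits the participant r. By Lemma 4(b), every delivery listed at a node of the loop occurs in the loop. So the loop is not full and neglects no location, a contradiction. ∎

**Lemma 6 (Fidelity).** Let (M,H) be a typed pair and u a finite run from M.

- (a) If u involves K(H), then its first step involving K(H) has an action listed at H. This step can be swapped to the front, where it extends to a typed step.
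- (b) There are a run v continuing u and a typed walk w from (M,H) with w ≃ uv.

*Proof.* We prove both parts, for all typed pairs, by induction on the length of u.

(a) Let β be the action of that step and u₀ the part of u before it, so that u₀ avoids K(H). It suffices to show that β is listed. For then it involves only members of K(H), so it commutes with u₀, and Lemma 4 applies.

If H is an offer node of p, then β is an offer available to M(p), and it is listed by (Offer).

Let H be a delivery node. Each member of K(H) is a listed sender, committed to its listed delivery, or a listed receiver, whose state unfolds to an external choice. If β involves a listed sender, then it is that sender's listed delivery. Otherwise β = s→q:ν, where q ∈ K(H), s ∉ K(H), and M(q) accepts s?ν. We show that β is then an intruder at H, which contradicts (Refuse).

By the induction hypothesis (b), there is a typed walk w ≃ u₀v from (M,H). After u₀, the location s is committed to q!ν. If v does not involve s, then s is unterminated after w, and Lemma 5 lets us extend w and v until it does. The first step of v involving s has action β. Let w₀ be the part of w before this step. All steps of s in w₀ come from u₀, so by (I1) none is influenced by K(H). Hence w₀ witnesses that β is an intruder.

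(b) The case of empty u is trivial. Otherwise, pick a location r involved in u. By Lemma 5, there is a typed walk from (M,H) whose last step involves r. Let (M′,H′) be the first pair on it such that u involves K(H′). It exists, since the source of the last step qualifies.

Let x be the part of the walk before (M′,H′). It involves no location of u. So u can also be performed from M′, and xu ≃ ux.

By (a), applied at (M′,H′), we have u ≃ bu′ for a typed step b. The induction hypothesis gives a typed walk w′ ≃ u′v′ from the target of b. Then xbw′ is a typed walk, and xbw′ ≃ xuv′ ≃ uxv′. ∎

*Proof of Theorem 2.* First let F = ST. Let u be a finite run from N after which r is unterminated. Lemma 6(b) gives a continuation v that ends in the state of a typed pair. Either v involves r, or Lemma 5 extends it to a run that does. Lemma 1(d) applies.

Now let F ∈ {P, J, SC}. Let π be a run from N that is, respectively, maximal, just or SC-fair. We construct a typed walk ρ through pairs (M_k,H_k), together with runs π_k from M_k. Start with (M₀,H₀) = (N,G) and π₀ = π. If π_k involves K(H_k), use Lemma 6(a) to move its first such step to the front. This is the next step of ρ, and the remainder is π_{k+1}.

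Each history in ρ is a prefix of the corresponding history in π. Each π_k has the same idle locations and final states as π, so it is just or maximal if π is.

*Claim 1.* If H_k is not an end node, then π_k involves K(H_k).

*Proof.* By Lemma 4, M_k enables a step involving only members of K(H_k). If π_k is just, the claim follows from (J1) and (J2). Finite maximal runs are just, so the remaining case is that F = P and π_k is infinite. Suppose that π_k avoids K(H_k). Applying Lemma 6(b) and (I1) to its prefixes gives walks from H_k with unboundedly many uninfluenced actions. This contradicts cohesion. □

If ρ is finite, it therefore reaches an end node. By (End), all locations terminate in ρ, and hence in π.

Otherwise, choose a segment of ρ that forms a loop C of G and uses exactly those edges that ρ uses infinitely often. The locations involved in C are those that are not idle in ρ.

*Claim 2.* C is full.

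*Proof.* For P and J, this is guardedness. For SC, suppose that C is not full. Then some node H of C lists a delivery p→q:λ, where p is idle in ρ.

We first show that each t ∈ K(H) has the same history in ρ as in π. This is clear if t is not idle in ρ. Otherwise, take k beyond the last step of t in ρ, and suppose that π_k involves t. Consider the position of the first step of t in π_j, for j ≥ k. It never increases. Whenever H_j = H, the step removed is the first one involving K(H), and it does not involve t, so the position decreases. This happens infinitely often, which is impossible.

At every visit to H, the location p is committed to q!λ and q accepts p?λ. So, in π, the location p is idle and ends committed to q!λ, while the history of q ends in, or contains infinitely many, states accepting p?λ. This contradicts SC-fairness. □

A location involved in C is not idle in π. By Claim 2 and (End), every other location terminates. So π starves no location. For J and SC, Lemma 1 completes the proof.

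For P, it remains to check the second condition of Lemma 1(c). If π is infinite, then so is ρ, and every H_k has an infinite walk. A location that terminates in π is not involved in C, so it terminates in ρ. By (Stop), its final state is end. ∎

### D. Race-free networks

*Proof of Theorem 3.* One direction is Theorem 2. For the other, let N be race-free and N ⊨ L(F), so that N ⊨ L(ST).

Call p *ready* in M if it is choosing and, for each of its branches q!λ;T, the state M(q) accepts p?λ. Let M be reachable, with no committed location and some unterminated one. Then some location is ready. Otherwise, committing each choosing location to a branch that is not accepted would give a state with no steps, contradicting Lemma 1(d).

We build a plain type from pairs (M,Q), where M has no committed location and Q is a queue of all locations. The root is N with an arbitrary queue. If all locations are terminated, (M,Q) is an end node. Otherwise, it is an offer node of the first ready location p in Q, with one edge for each offer step of p. That edge leads to a fresh delivery node, whose only edge is the matching delivery. This delivery is enabled by readiness, and its target M′ is unique by race-freedom. The edge leads to (M′,Q′), where Q′ is Q with p moved to the back.

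Each node g carries the evident state M_g, and (S1) holds. So does (S2), since a violation would be a race.

*Claim 1.* Let C be a loop, and p a choosing location not involved in it. Then p has a *dead* branch q!λ;T, meaning that q accepts p?λ at no node of C.

*Proof.* Let q!λ;T be a branch of p such that q accepts p?λ at some node of C. Then C does not involve q. For otherwise the next step of q would be a delivery from a sender other than p, and letting p make its offer just before it would give a race. Hence q accepts p?λ at all nodes of C.

If p had no dead branch, it would therefore be ready throughout C. It would then move forward in the queue in every round, which is impossible on a loop. □

*Claim 2.* (S3) holds.

*Proof.* Suppose that r is unterminated in M_g and r ∉ pt(g). Then no end node is reachable from g. Choose a strongly connected component Z, reachable from g, that no edge leaves. Let A be the set of locations involved in its edges, so that r ∉ A. Fix an offer node z of Z.

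In the states carried by Z, replace all thread states outside A by end. The result, rooted at z, is a schedule: (S1) and (S2) are inherited, and (S3) holds by the choice of A. Apply Lemma 6(b) to the typing of Lemma 3, whose typed pairs are exactly the nodes with the states they carry. This gives:

(†) In a run from M_z involving only A, every thread state assumed by a member of A is its state at some node of Z.

Apply Claim 1 to a loop through all edges of Z. Starting from M_z, commit each choosing location outside A to a dead branch. By Lemma 1(d), some run from the resulting state involves r. Its first step involving a location outside A must be a delivery p→q:λ, and (†) applies to the preceding steps.

If p ∈ A, then q ∉ A. By (†), p is committed to q at some node of Z. The edge leaving that node involves q, a contradiction.

If p ∉ A, then q accepts the dead branch of p. But the state of q is its state at some node of Z: by (†) if q ∈ A, and because it has not moved otherwise. This is again a contradiction. □

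*Claim 3.* If N ⊨ L(SC), the type is guarded.

*Proof.* Given a loop C, run from N to an offer node of C. Commit each choosing location not involved in C to a dead branch, and then repeat C forever. No idle location ends choosing, and the receiver of a dead branch never accepts it from then on. So the run is SC-fair. By Lemma 1(b), the locations not involved in C are terminated. Hence C is full. □

Since L(P) and L(J) imply L(SC), the theorem follows from Lemma 3 and Claims 2 and 3. ∎

### E. The cost of type checking

*Proof of Theorem 4.*

*Upper bounds.* For each node H, explore pairs (H′,B), starting from (H,K(H)). An edge whose action involves a member of B adds its locations to B. Any other edge leaves B unchanged. Along a walk, an action is influenced by K(H) exactly when it involves a member of the current set B. It follows that:

- s→q:ν is an intruder at H iff q ∈ K(H) and the delivery is listed at a reachable pair (H′,B) with s ∉ B;
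- cohesion fails at H iff a reachable cycle of pairs has an action involving no member of B.

There are at most 2ⁿ|G| pairs. Since B only grows, both properties have witnesses of polynomial length.

Given the intruders, the largest typing is found in polynomial time. For each location, start from all pairs of one of its thread states and a node, and delete pairs that violate a rule until none does.

For the conditions on loops, consider for each location r the subgraph of nodes with participant r and edges not involving r. The type is guarded iff all these subgraphs are acyclic.

For fair guardedness, repeatedly delete from each subgraph any node that lists, in G, a delivery whose sender is involved in no edge within the node's current strongly connected component. A loop that neglects no location is never touched. Conversely, if a cycle survives, then a loop through all edges of its component omits r and neglects no location. So G is fairly guarded iff no cycle survives.

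This proves the time bound. For membership in coNP, note that adding intruders only shrinks the largest typing. So a negative instance either fails a polynomial-time test, or has a witness against cohesion, or has a set of witnessed intruders for which typing already fails.

*Lower bound.* Let φ be a formula in conjunctive normal form over x₁,…,x_m, with non-empty clauses. The network N has locations p, q, c, h₁,…,h_m and one location for each literal.

- p runs q!a; h₁!a; …; h_m!a.
- q runs (p?a; c?a) + c?a.
- h_i runs p?a; (x_i?a + x̄_i?a).
- Each ℓ ∈ {x_i, x̄_i} runs (c?t; L) + (c?f; h_i!a; L), where L = μX.(c?a;X + c?e).
- c first chooses, for each i, between x_i!t; x̄_i!f and x̄_i!t; x_i!f. Next, for each clause, it chooses a literal ℓ of that clause and performs ℓ!a. It then performs q!a, and finally ℓ!e for all literals ℓ in a fixed order.

The plain type G lists the communications of p, followed by those of c with all its choices. Each c→ℓ:f is followed immediately by the communication ℓ→h_i:a. With sharing, N and G have polynomial size.

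Suppose that φ is satisfiable. Then c can choose a satisfying assignment and a true literal in each clause, and deliver to q before p moves. After that, p can never deliver its message. So N does not satisfy L(ST), and by Theorem 2, N ⊢_F G fails.

Suppose that φ is unsatisfiable. The type G is acyclic, hence guarded and cohesive. Each maximal walk labels a unique run of N, which terminates all locations, and each offer node lists all offers available to its location. Relate each node to the thread states reached along walks to it. This satisfies all eight rules, except possibly (Refuse). The same observations show that N is guardedly well-typed by G in the sense of [1].

A violation of (Refuse) requires a thread state that listens to two senders. The only such states are the second state of h_i and the initial state of q. On each walk only one literal delivers to h_i, so the former causes no violation.

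For the latter, whatever choices c makes, before offering to q it sends a to some literal ℓ that has received f. The chain p→h_i:a, ℓ→h_i:a, c→ℓ:a shows that c has an action influenced by {p,q}. So c→q:a is not an intruder at the first delivery node, and N ⊢_F G.

The same chain shows that, in any run, c offers to q only after p→q:a. Moreover, only one literal ever offers to h_i. Hence N is race-free.

Thus unsatisfiability reduces both to N ⊢_F G and to every relation as described in the theorem. ∎
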